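\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\Ht}{\mathrm{ht}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Seq}[1]{\langle #1 \rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Can You Find a Souslin Tree in Every Kurepa Tree?}
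\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From one inaccessible cardinal we obtain a model of $\GCH$ and $\diamondsuit^+$ in which every Kurepa tree, and even every weak Kurepa tree, has a Souslin subtree. From a proper class of inaccessibles we obtain this at all successor cardinals simultaneously. We also show that a Mahlo cardinal is the exact consistency strength of the statement that Kurepa trees exist and, in every ccc extension, all of them have Aronszajn subtrees. The proof of the lower bound shows that a model proposed by Lamei Ramandi and Todorcevic contains a Kurepa tree with no Aronszajn subtree. The theorem which that model was meant to establish follows from our first result.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the subtrees which a Kurepa tree can be forced to have. A tree with no Aronszajn subtree is called \emph{Aronszajn free}. By a theorem of Jensen, Aronszajn free Kurepa trees exist in $L$, and by a theorem of Todorcevic \cite{subtrees} they can be added by countably closed forcing. Komj\'ath found a model with Kurepa trees in which none of them is Aronszajn free.

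\begin{thm}\cite{Komjath}
If two inaccessible cardinals are consistent, then so is the statement that Kurepa trees exist and each of them has an Aronszajn subtree.
\end{thm}

The main theorem of Lamei Ramandi and Todorcevic \cite[Theorem 1.2]{LT} asserts that one inaccessible is enough. Can one prescribe the subtrees? Can the same be done at other cardinals? Can the conclusion survive further forcing? Our main theorem answers the first two questions. The terminology is recalled in Section \ref{prelim}. Slimness is automatic when $\kappa$ is a successor cardinal.

\begin{thm}\label{main}
Assume $\kappa$ is regular and uncountable, $\lambda>\kappa$ is inaccessible, and $\theta=\theta^{<\lambda}\geq\lambda$. There is a $\kappa$-closed, $\lambda$-cc forcing extension in which $\kappa^{<\kappa}=\kappa$, $\kappa^+=\lambda$, $2^\kappa=\theta$, $\diamondsuit^+_\kappa$ holds, and there is a slim $\kappa$-Kurepa tree $T$ with $2^\kappa$ cofinal branches such that:
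\begin{enumerate}
\item $T$ club embeds into every weak $\kappa$-Kurepa tree,
\item every slim $\kappa$-tree of the ground model club embeds into $T$.
\end{enumerate}
If $\kappa=\omega_1$, or if the ground model has a slim $\kappa$-Souslin tree, then in the extension every weak $\kappa$-Kurepa tree has a $\kappa$-Souslin subtree.
\end{thm}

The closure of the forcing lets us treat all cardinals at once, including successors of singular cardinals.

\begin{thm}\label{global}
Relative to a proper class of inaccessible cardinals, $\GCH$ is consistent with the following. For every successor cardinal $\kappa$, $\diamondsuit_\kappa^+$ holds, there is a $\kappa$-Kurepa tree, and every weak $\kappa$-Kurepa tree has a $\kappa$-Souslin subtree.
\end{thm}

For the third question, Todorcevic's theorem rules out indestructibility under countably closed forcing. For ccc forcing we determine the exact strength.

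\begin{thm}\label{equi}
The following are equiconsistent.
\begin{enumerate}
\item There is a Mahlo cardinal.
\item There is a Kurepa tree, and in every ccc forcing extension every weak Kurepa tree has a special Aronszajn subtree.
\item No ccc forcing extension has an Aronszajn free Kurepa tree.
\end{enumerate}
\end{thm}

\begin{cor}
Relative to a Mahlo cardinal, it is consistent with $\MA$ and an arbitrarily large continuum that there is a Kurepa tree and every weak Kurepa tree has an Aronszajn subtree.
\end{cor}

The lower bound in Theorem \ref{equi} concerns the Knaster poset $Q$ of \cite{walks}, which is defined from the $\rho$ function of a square sequence.

\begin{thm}\label{square}
Assume $\square_{\omega_1}$. The generic tree of $Q$ has an Aronszajn free Kurepa subtree.
\end{thm}

This conflicts with \cite{LT}, where the models for Theorems 1.2 and 1.3 are extensions by $Q$ and every Kurepa subtree of the generic tree is claimed to have an Aronszajn subtree. We identify a faulty step at the end of Section \ref{lower}. The statement of \cite[Theorem 1.2]{LT} is nevertheless true, by Theorem \ref{main}. Our proofs use no result of \cite{LT}.

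Two other results are close to Theorem \ref{main}. Lambie-Hanson and Stejskalov\'a \cite{LS} have a model in which all weak Kurepa trees have Souslin subtrees, but it has no Kurepa trees. Lamei Ramandi \cite{minimal} obtained a Kurepa tree which club embeds into each of its own Kurepa subtrees, but that tree is Aronszajn free.

Our forcing is a Levy collapse followed by a variant of Jensen's fast club forcing \cite{DJ}. We run the splitting argument of Silver \cite{Silver}, in the form used for perfect set theorems and open graph dichotomies in \cite{Schlicht, SS}. The new point is that our quotient posets are not closed, but have enough lower bounds to carry the argument along $T$. The use of the Mahlo cardinal is modeled on Jensen and Schlechta \cite{JS}.

We do not treat the necessity of the inaccessible in Theorem \ref{main}; see \cite{LT2} for work on that problem. Theorem \ref{equi} suggests the following question.

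\begin{question}
Assume $\MA_{\omega_2}$ holds and there is no Aronszajn free Kurepa tree. Must $\omega_2$ be Mahlo in $L$?
\end{question}

\section{Preliminaries}\label{prelim}

Throughout, $\kappa$ is regular and uncountable and $H=H_\kappa$. A poset is $\kappa$-closed if decreasing sequences of length less than $\kappa$ have lower bounds.

Except in Section \ref{lower}, a tree is a set of sequences closed under initial segments. Subtrees are downward closed. We write $\Ht(s)$ for the length of a sequence $s$, $K_\gamma$ for the $\gamma$'th level of $K$, and $K\rest E$ for $\bigcup_{\gamma\in E}K_\gamma$. The \emph{cone} $K[s]$ consists of the nodes comparable with $s$. The set of cofinal branches, viewed as sequences, is $\Bcal(K)$. A tree of height $\kappa$ is \emph{pruned} if all its cones have height $\kappa$.

An abstract tree can be replaced by the tree of increasing enumerations of its sets $\{y:y<x\}$ and $\{y:y\leq x\}$. The successor levels of the new tree form a copy of the old one, so our conclusions about Aronszajn and Souslin subtrees apply to abstract trees too.

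A \emph{weak $\kappa$-Kurepa tree} has height and size $\kappa$ and more than $\kappa$ cofinal branches. We may take it to be a subtree of ${}^{<\kappa}\kappa$. It is \emph{$\kappa$-Kurepa} if it is a $\kappa$-tree, that is, if its levels have size less than $\kappa$. We omit $\kappa$ when it is $\omega_1$. A $\kappa$-tree $K$ is \emph{slim} if $|K_\gamma|\leq|\gamma|$ for all large $\gamma<\kappa$. A \emph{club embedding} of $A$ into $K$ is a level and order preserving injection $A\rest E\to K\rest E$, where $E\subset\kappa$ is a club.

The principle $\diamondsuit^+_\kappa$ asserts that there are sets $\mathcal A_\delta$, $\delta<\kappa$, of size at most $|\delta|+\aleph_0$, such that for every $Z\subset\kappa$ there is a club $E$ with $Z\cap\delta$ and $E\cap\delta$ in $\mathcal A_\delta$ for all $\delta\in E$.

\begin{fact}\label{trees}
\begin{enumerate}
\item If a $\kappa$-Souslin tree club embeds into $K$, then $K$ has a $\kappa$-Souslin subtree.
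\item Assume $U$ is an $\omega_1$-tree, $E$ is a club, and there is a level and order preserving map from $U\rest E$ into a special tree. Then $U$ is special.
\item Assume $S$ has height $\omega_1$ and no uncountable antichain, and $U\subset S$ is a subtree of height $\omega_1$. Then $S[s]\subset U$ for all sufficiently high $s\in U$.
\end{enumerate}
\end{fact}
\begin{proof}
For (1), take the downward closure of the range. A chain or antichain of size $\kappa$ in it gives one in the range.

For (2), partition $U\rest E$ into countably many antichains. Each $u$ of height at least $\min E$ has a longest initial segment $u^-\in U\rest E$, and the map $u\mapsto u^-$ has countable fibers. Color $u$ by the antichain containing $u^-$ and by the position of $u$ in an enumeration of its fiber.

For (3), the minimal elements of $S\setminus U$ form a countable antichain. Take $s$ higher than all of them.
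\end{proof}

For the rest of this section assume $\kappa^{<\kappa}=\kappa$, so that $|H|=\kappa$.

\begin{defn}
A \emph{stem} is a $\subset$-increasing sequence $\sigma=\Seq{N_\beta:\beta<\gamma}$, where $\gamma<\kappa$, such that for all $\beta<\gamma$,
\[
N_\beta\prec (H,\in),\qquad |N_\beta|\leq|\beta|+\aleph_0,\qquad \sigma\rest\beta\in N_\beta .
\]
The poset $\FF$ consists of the pairs $(\sigma,F)$ where $\sigma$ is a stem and $F$ is a set of at most $|\Ht(\sigma)|+\aleph_0$ functions from $H$ to $H$. We let $(\sigma',F')<(\sigma,F)$ if $\sigma'$ properly extends $\sigma$, $F\subset F'$, and each new model of $\sigma'$ is closed under all members of $F$.
\end{defn}

Stems belong to $H$, and $\beta+\omega\subset N_\beta$ in every stem. Every condition has extensions with arbitrarily long stems. Conditions with the same stem are compatible, so $\FF$ is $\kappa^+$-cc. The coordinatewise union of a strictly decreasing sequence of limit length $\nu<\kappa$ has a stem of length at least $\nu$, and hence is a condition. So $\FF$ is $\kappa$-closed.

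Let $g\subset\FF$ be generic and let $\vec N=\Seq{N_\beta:\beta<\kappa}$ be the union of its stems. Put $M_\delta=\bigcup_{\beta<\delta}N_\beta$.

\begin{lem}\label{basic}
\begin{enumerate}
\item If $f:H\to H$ is in the ground model, then $N_\delta$ is closed under $f$ for all large $\delta$. In particular $\bigcup_{\delta<\kappa} N_\delta=H$.
\item A condition $(\sigma,F)$ is in $g$ if and only if $\sigma\subset\vec N$ and $N_\beta$ is closed under the members of $F$ for all $\beta\geq\Ht(\sigma)$.
\item Assume $X\subset H$ and $\Seq{q_x:x\in X}$ is a ground model family of conditions. For all large $\delta$, if $x\in X\cap N_\delta$ and $q_x$ has stem $\vec N\rest\delta$, then $q_x\in g$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) holds by density, and the forward direction of (2) is clear. If $(\sigma,F)$ has the property in (2) and $(\sigma',F')\in g$, then $(\vec N\rest\gamma,F\cup F')$ extends both for large $\gamma$. A condition compatible with all members of $g$ is in $g$.

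For (3), write $q_x=(\sigma_x,F_x)$ and list $F_x\cup\{\mathrm{id}\}$ as $\Seq{f_{x,i}:i<\Ht(\sigma_x)+\omega}$. Assume $\delta$ is so large that every $N_\beta$ with $\beta\geq\delta$ is closed under $(x,i,u)\mapsto f_{x,i}(u)$. If $x\in N_\delta$ and $\sigma_x=\vec N\rest\delta$, then each such $N_\beta$ contains $x$ and all $i<\delta+\omega$. So it is closed under the members of $F_x$, and (2) applies.
\end{proof}

\begin{lem}\label{diamond}
In the extension by $g$, for every $Z\subset H$ and every club $C\subset\kappa$ there is a club $E\subset C$ such that $Z\cap M_\delta$ and $E\cap\delta$ are in $N_\delta$ for all $\delta\in E$. In particular $\diamondsuit^+_\kappa$ holds.
\end{lem}
\begin{proof}
We may ignore $C$, since we can apply the result to $(\{0\}\times Z)\cup(\{1\}\times C)$ and then intersect $E$ with $C$.

Fix a name $\dot Z$. Call a stem $\sigma$ \emph{good} if some condition $q_\sigma$ with stem $\sigma$ decides $\dot Z\cap\bigcup\range(\sigma)$, say as $z_\sigma$. Choose $q_\sigma$ and $z_\sigma$ in the ground model. Conditions with good stems are dense: take the union of a strictly decreasing $\omega$-sequence in which each term decides $\dot Z$ on the models of the previous term.

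Fix $\delta^*>0$ such that for all $\delta\geq\delta^*$, Lemma \ref{basic}(3) applies to the family of the $q_\sigma$, and $N_\delta$ is closed under $\sigma\mapsto z_\sigma$ and under
\[
\sigma\mapsto\{\beta<\Ht(\sigma):\sigma\rest\beta\text{ is good}\}.
\]
Let $E=\{\delta\geq\delta^*:\vec N\rest\delta\text{ is good}\}$. This set is unbounded. If $\delta\in E$, then $\vec N\rest\delta\in N_\delta$ gives $q_{\vec N\rest\delta}\in g$, $Z\cap M_\delta=z_{\vec N\rest\delta}\in N_\delta$ and $E\cap\delta\in N_\delta$.

Finally let $\delta<\kappa$ be a limit point of $E$. Let $F$ collect the functions of the conditions $q_{\vec N\rest\beta}$ for $\beta\in E\cap\delta$. These conditions are in $g$, so $(\vec N\rest\delta,F)$ extends all of them. Hence it decides $\dot Z\cap M_\delta$, and $\delta\in E$.
\end{proof}

\begin{defn}
$T$ is the set of all $t\in{}^{<\kappa}2$ such that $t\rest\beta\in N_\beta$ for all $\beta\leq\Ht(t)$.
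\end{defn}

\begin{lem}\label{universal}
$T$ is a slim $\kappa$-tree with $2^\kappa$ cofinal branches. Every slim $\kappa$-tree $A$ of the ground model of $\FF$ club embeds into $T$.
\end{lem}
\begin{proof}
We have $T_\beta\subset N_\beta$, and $T$ contains the sequence $0^\beta$ of $\beta$ zeros. So $T$ is a slim $\kappa$-tree.

In the ground model, list $A$ without repetition as $\Seq{a_i:i<\kappa}$, one level after another. Thus $\Ht(a_i)\leq i$. For club many limit $\delta$ we have $A\rest\delta=\{a_i:i<\delta\}$. For such $\delta$, send $a\in A_\delta$ to the characteristic function $\chi_a\in{}^\delta2$ of $\{i<\delta:a_i\subset a\}$. This is a club embedding into ${}^{<\kappa}2$. Its range generates a slim tree, because $\chi_a\rest\gamma$ is determined by $a\rest\gamma$. So we may assume $A\subset{}^{<\kappa}2$.

Apply Lemma \ref{basic}(1) to a function which enumerates each large level $A_\gamma$ with indices below $\gamma$. It follows that $A_\gamma\subset N_\gamma$ for all large $\gamma$. Hence there is $\eta<\kappa$ with $A_\gamma\subset N_{\eta+\gamma}$ for all $\gamma$. The map $a\mapsto 0^\eta{}^\frown a$ sends $A$ into $T$ and preserves all heights from $\eta\cdot\omega$ on.

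In the same way, for every ground model $x\in{}^\kappa2$ there is $\eta<\kappa$ with $0^\eta{}^\frown x\in\Bcal(T)$. Since $\FF$ is $\kappa^+$-cc and has size $2^\kappa$, it does not change the value of $2^\kappa$. So $|\Bcal(T)|=2^\kappa$.
\end{proof}

\section{Climbing $T$ Through the Quotients}\label{quotients}

Fix $\kappa,\lambda,\theta$ in $V$ as in Theorem \ref{main}. Let $\CC$ be the product of $\theta$ posets with supports of size less than $\kappa$, where the $\xi$'th factor is $\mathrm{coll}(\kappa,\kappa+\xi)$ if $\xi<\lambda$ and $\mathrm{coll}(\kappa,\kappa)$ otherwise. This is the Levy collapse together with $\theta$ Cohen subsets of $\kappa$. It is $\kappa$-closed and $\lambda$-cc, and it forces $\kappa^{<\kappa}=\kappa$, $\kappa^+=\lambda$ and $2^\kappa=\theta$.

Let $G\subset\CC$ be generic, let $g$ be generic over $V[G]$ for the poset $\FF$ of $V[G]$, and put
\[
W=V[G][g]=V[G][\vec N].
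\]
Call $I\subset\theta$ \emph{small} if $I\in V$ and $0<|I|^V<\lambda$. Let $\CC_I$ and $G_I$ be the restrictions to $I$. For small $I$ we have $\kappa^{<\kappa}=\kappa$ in $V[G_I]$, and we write $\FF_I$ for the poset $\FF$ of that model. All models between $V$ and $W$ have the same sequences of ordinals of length less than $\kappa$. In particular they have the same $H$ and the same stems.

Fix a small $I$ and $I'\in V$ with $I\subset I'\subset\theta$. In $V[G_I]$ let $\PP$ consist of the triples $(p,\sigma,\dot F)$ where $p\in\CC_{I'\setminus I}$, $\sigma$ is a stem, and $\dot F$ is a set of at most $|\Ht(\sigma)|+\aleph_0$ nice $\CC_{I'\setminus I}$-names for functions from $H$ to $H$. Let $(p',\sigma',\dot F')<(p,\sigma,\dot F)$ if $p'\leq p$, $\sigma'$ properly extends $\sigma$, $\dot F\subset\dot F'$, and $p'$ forces that the new models of $\sigma'$ are closed under the members of $\dot F$.

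The natural map from $\PP$ to $\CC_{I'\setminus I}*\dot\FF$ is a dense embedding. A strictly decreasing sequence $\vec r$ in $\PP$ of limit length less than $\kappa$ has its coordinatewise union as a lower bound, which we denote by $\lim\vec r$. Using canonical names we regard $\FF_I$ as a suborder of $\PP$. This preserves incompatibility.

\begin{lem}\label{reduction}
For every $r\in\PP$ there is $\bar r\in\FF_I$ with the same stem such that every extension of $\bar r$ in $\FF_I$ is compatible with $r$. So $\FF_I$ is a complete suborder of $\PP$.
\end{lem}
\begin{proof}
Let $r=(p,\sigma,\dot F)$. In $V[G_I]$ choose a decreasing sequence $\Seq{p_i:i<\kappa}$ below $p$ such that each value $\dot f(u)$, for $\dot f\in\dot F$ and $u\in H$, is decided by some $p_i$. Let $F$ be the set of the resulting functions, and let $\bar r=(\sigma,F)$.

Given $q\leq\bar r$, take $(\tau,F')<q$. Some $p_i$ decides $\dot f(u)$ for all $\dot f\in\dot F$ and all $u\in\bigcup\range(\tau)$. Then $(p_i,\tau,\dot F\cup F')$ extends both $q$ and $r$.
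\end{proof}

Taking $I'=\theta$, we see that $g\cap\FF_I$ is generic over $V[G_I]$. By Lemma \ref{basic}(2) the corresponding extension is
\[
W_I=V[G_I][\vec N].
\]

\begin{lem}\label{capture}
Let $I$ be small. Then $\lambda$ is inaccessible in $W_I$, and every $\kappa$-sequence in $W$ of elements of $W_I$ belongs to $W_{I'}$ for some small $I'\supset I$.
\end{lem}
\begin{proof}
The model $W_I$ is an extension of $V$ by a poset of size less than $\lambda$. For the second assertion it suffices to consider a sequence of ordinals. By the $\kappa^+$-cc it has an $\FF$-name in $V[G]$ which involves at most $\kappa$ conditions and ordinals. This name is coded by a $\kappa$-sequence of ordinals. By the $\lambda$-cc of $\CC$ the code lies in some $V[G_{I'}]$ with $I'\supset I$ small. Lemma \ref{basic}(2) lets us evaluate the name in $W_{I'}$.
\end{proof}

Now assume $I'$ is small as well. Let $\RR=\RR_{I,I'}\in W_I$ be the set of all $r\in\PP$ which are compatible with every member of $g\cap\FF_I$. We use the standard facts about quotients (see \cite[Chapter VII]{Kunen}): $W_{I'}$ is an $\RR$-generic extension of $W_I$, and every dense subset of $\PP$ in $V[G_I]$ meets $\RR$ in a dense set. The stems of conditions in $\RR$ are initial segments of $\vec N$, and every $r\in\RR$ has extensions in $\RR$ with arbitrarily long stems. By Lemma \ref{reduction},
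\begin{equation}\label{inR}
\bar r\in g\quad\text{implies}\quad r\in\RR .
\end{equation}

The next lemma is our substitute for closure of $\RR$.

\begin{lem}\label{climb}
Work in $W$. Assume $r^*\in\RR$, and $h_0,h_1:\RR\times\kappa\to\RR$ satisfy $h_\epsilon(r,j)\leq r$ for all $\epsilon,r,j$. Then there is $\pi:T\to\RR$ such that:
\begin{itemize}
\item $\pi(\emptyset)=r^*$, and $\pi(t)<\pi(s)$ whenever $s\subsetneq t$,
\item $\pi(t^\frown\epsilon)\leq h_\epsilon(\pi(t),\Ht(t))$ for all $t\in T$ and $\epsilon<2$.
\end{itemize}
\end{lem}
\begin{proof}
We have $|\PP|<\lambda$ in $V[G_I]$. So we can identify $\PP$ with a subset of $H$ by an injection in $V[G]$. The maps $\vec r\mapsto\lim\vec r$ and $r\mapsto\bar r$ are then in $V[G]$. By Lemma \ref{basic} and (\ref{inR}), the following holds for all large $\delta$.
\begin{itemize}
\item[$(*)_\delta$] If $\vec r\in N_\delta$ is a strictly decreasing sequence in $\RR$ of limit length, and the union of its stems is $\vec N\rest\delta$, then $\lim\vec r\in\RR$.
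\end{itemize}
Indeed, $r=\lim\vec r$ is in $N_\delta$ and $\bar r$ has stem $\vec N\rest\delta$, so $\bar r\in g$.

We first fix a rule $\Gamma:H\to H$ for the construction. Suppose $\delta,i<\kappa$ and $\pi_j:T_j\to\RR$ for $j<i$. Then $\Gamma(\Seq{\pi_j:j<i},\delta)$ is a function $\pi_i:T_i\to\PP$ chosen as follows.
\begin{itemize}
\item If $i=0$, then $\pi_i(\emptyset)=r^*$.
\item If $i=j+1$, then $\pi_i(t^\frown\epsilon)$ is a proper extension of $h_\epsilon(\pi_j(t),j)$ in $\RR$ whose stem has length at least $\delta$.
\item If $i$ is a limit, then $\pi_i(t)=\lim\Seq{\pi_j(t\rest j):j<i}$, provided that all these sequences are strictly decreasing.
\end{itemize}
In all other cases $\Gamma$ takes the value $\emptyset$.

The sets $M_\delta$ form a continuous chain of sets of size less than $\kappa$ with union $H$. So there is a club of limit ordinals $\delta$ such that $(*)_\delta$ holds, $M_\delta$ is closed under $\Gamma$, and the conditions in $\PP\cap M_\delta$ have stems shorter than $\delta$. By Lemma \ref{diamond}, this club contains a club $E$ such that $\Gamma\rest M_\delta$ and $E\cap\delta$ are in $N_\delta$ for all $\delta\in E$. Let $\Seq{\delta_i:i<\kappa}$ be the increasing enumeration of $E$, and define $\vec\pi=\Seq{\pi_i:i<\kappa}$ by
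\[
\pi_i=\Gamma(\vec\pi\rest i,\delta_i).
\]

We claim that $\vec\pi\rest i\in N_{\delta_i}$ for all $i$. Assume this holds below $i$. For $j<i$ we have $(\vec\pi\rest j,\delta_j)\in N_{\delta_j}\subset M_{\delta_i}$. So the recursion up to $i$ uses only $\Gamma\rest M_{\delta_i}$ and $E\cap\delta_i$. Its result is definable in $H$ from these two elements of $N_{\delta_i}$, which proves the claim. The same observation shows that $\pi_j\in M_{\delta_i}$ for $j<i$.

Now we check by induction that $\pi_i$ maps $T_i$ into $\RR$ and that $\pi_i(t)<\pi_j(t\rest j)$ for $j<i$. Only a limit $i$ needs an argument. Let $t\in T_i$. Since $t\in N_i\subset N_{\delta_i}$, the sequence $\vec r=\Seq{\pi_j(t\rest j):j<i}$ is in $N_{\delta_i}$. Its terms are in $M_{\delta_i}$, so their stems are shorter than $\delta_i$. The stem of the term with index $j+1$ has length at least $\delta_{j+1}$. Hence the union of the stems is $\vec N\rest\delta_i$, and $\pi_i(t)\in\RR$ by $(*)_{\delta_i}$. Thus $\pi=\bigcup_{i<\kappa}\pi_i$ is as required.
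\end{proof}

\begin{cor}\label{generic}
In $W$, every $r\in\RR$ belongs to a filter which is $\RR$-generic over $W_{I'}$.
\end{cor}
\begin{proof}
In $W$ we can list the dense open subsets of $\RR$ which belong to $W_{I'}$ as $\Seq{D_j:j<\kappa}$. Apply Lemma \ref{climb} with $r^*=r$ and with $h_0(\cdot,j)=h_1(\cdot,j)$ taking values in $D_j$. The conditions $\pi(0^j)$ generate the filter.
\end{proof}

\section{Souslin Subtrees Everywhere}

We keep the notation of Section \ref{quotients}. A \emph{separation relation} on a tree $K$ is a symmetric relation $\perp$ on $K$ such that $s\perp t$ implies $s'\perp t'$ for all $s'\supset s$ and $t'\supset t$ in $K$. A subtree is \emph{independent} if it contains no $s,t$ with $s\perp t$.

\begin{prop}\label{dichotomy}
Assume $I$ is small, $K\in W_I$ is a tree of height $\kappa$, and ${\perp}\in W_I$ is a separation relation on $K$. Let $c\in W$ be a cofinal branch of $K$. Then one of the following holds.
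\begin{enumerate}
\item In $W$ there are a club $E$ and a level and order preserving map $e:T\rest E\to K$ such that $e(t)\perp e(t')$ for all distinct $t,t'$ of the same height.
\item $c$ is a branch of an independent subtree of $K$ which is in $W_I$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (2) fails. Fix a small $I'\supset I$ with $c\in W_{I'}$. In $W_I$ there are an $\RR_{I,I'}$-name $\dot c$ and a condition $r^*$ forcing that $\dot c$ is a cofinal branch of $K$ for which (2) fails. For $r\leq r^*$, the tree
\[
\{s\in K:\exists r'\leq r\ \ r'\Vdash s\subset\dot c\}
\]
is in $W_I$, and $r$ forces that $\dot c$ is one of its branches. So this tree is not independent. Hence for each $j<\kappa$ there are conditions $h_\epsilon(r,j)\leq r$ and nodes $s_\epsilon(r,j)\in K$ of height greater than $j$, for $\epsilon<2$, such that
\[
h_\epsilon(r,j)\Vdash s_\epsilon(r,j)\subset\dot c\qquad\text{and}\qquad s_0(r,j)\perp s_1(r,j).
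\]
For other $r$ put $h_\epsilon(r,j)=r$. Let $\pi$ be given by Lemma \ref{climb}, and write $s(t^\frown\epsilon)=s_\epsilon(\pi(t),\Ht(t))$.

The levels of $T$ have size less than $\kappa$. So there is a club $E$ of limit ordinals $\delta$ such that $\Ht(s(t^\frown\epsilon))<\delta$ whenever $\Ht(t)<\delta$. For $\delta\in E$ and $t\in T_\delta$ let
\[
e(t)=\bigcup_{j<\delta}s(t\rest(j+1)).
\]
Then $\pi(t)$ forces $e(t)=\dot c\rest\delta$, so $e(t)\in K_\delta$. Clearly $e$ preserves the order. If $t,t'\in T_\delta$ first differ at $j$, then $s(t\rest(j+1))\perp s(t'\rest(j+1))$, and so $e(t)\perp e(t')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The forcing $\CC*\dot\FF$ is $\kappa$-closed and $\lambda$-cc. Lemmas \ref{diamond} and \ref{universal}, applied over $V[G]$, give $\diamondsuit^+_\kappa$ and the stated properties of $T$ other than (1). In fact (2) holds for all slim $\kappa$-trees of $V[G]$.

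Let $K\subset{}^{<\kappa}\kappa$ be a weak $\kappa$-Kurepa tree in $W$. By Lemma \ref{capture}, $K\in W_I$ for some small $I$, and $K$ has a cofinal branch $c\notin W_I$. Apply Proposition \ref{dichotomy}, with incomparability as $\perp$. An independent subtree is a chain, so the second alternative would put $c$ in $W_I$. The first alternative is a club embedding of $T$ into $K$.

For the last assertion, recall that $\kappa$-closed forcing preserves $\kappa$-Souslin trees, and that $\CC$ forces $\diamondsuit$ when $\kappa=\omega_1$. So in both cases $V[G]$ has a slim $\kappa$-Souslin tree, which is still Souslin in $W$. It club embeds into $T$, and hence into every weak $\kappa$-Kurepa tree. Now use Fact \ref{trees}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
By passing to $L$, and to a rank initial segment if necessary, assume that $V=L$, that the inaccessibles form a proper class, and that none of them is a limit of inaccessibles. Let $\kappa_0=\omega_1$ and let $\kappa_{i+1}$ be the least inaccessible above $\kappa_i$. For limit $i$ the cardinal $\mu_i=\sup_{j<i}\kappa_j$ is singular, and we let $\kappa_i=\mu_i^+$.

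Define an iteration $\Seq{P_i:i\in\mathrm{Ord}}$ with inverse limits. At stage $i$ use the forcing of Theorem \ref{main} for $\kappa=\kappa_i$ and $\lambda=\theta=\kappa_{i+1}$. The part of the iteration from stage $j$ on is $\kappa_j$-closed.

By induction, $P_i$ has a dense subset of size at most $\kappa_i$ and keeps $\kappa_i$ regular, so that stage $i$ is well defined. At successors this follows from the size and chain condition of the iterands. For limit $i$ the size is at most $2^{\mu_i}=\kappa_i$. If $\kappa_i$ ceased to be regular, its cofinality would be less than $\kappa_j$ for some $j<i$, because $\mu_i$ is singular. By closure, a witnessing cofinal sequence would be added by $P_j$, which is too small for that.

As usual, the increasing closure of the tails implies that the class extension satisfies $\ZFC$. Its successor cardinals are the $\kappa_i$. Stage $i$ forces $2^{<\kappa_i}=\kappa_i$ and $2^{\kappa_i}=\kappa_i^+=\kappa_{i+1}$, and later stages do not change $H_{\kappa_{i+1}}$. So $\GCH$ holds, and the conclusions obtained at stage $i$ persist.

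It remains to find a $\kappa_i$-Souslin tree in the model reached after the collapse part of stage $i$, for $i>0$. That model satisfies $\GCH$, and in it $\kappa_i$ is the successor of an uncountable cardinal. Since $\kappa_i$ is not weakly compact in $L$, the principle $\square(\kappa_i)$ holds there \cite{partitioning}. By Rinot \cite{Rinot}, for every uncountable $\mu$, $\GCH$ and $\square(\mu^+)$ imply that there is a $\mu^+$-Souslin tree. We finish as in the proof of Theorem \ref{main}.
\end{proof}

\section{A Mahlo Cardinal Protects Against ccc Forcing}\label{upper}

In this section $W$ is the model of Section \ref{quotients} for $\kappa=\omega_1$ and $\theta=\lambda$. It suffices to use the small sets $I=\alpha$, where $0<\alpha<\lambda$. By Lemma \ref{universal} and Fact \ref{trees}(2), we can fix a pruned special Aronszajn subtree $A\subset T$.

The following lemma takes the place of the theorem of Jensen and Schlechta \cite{JS} that countably closed forcing adds no Souslin subtrees to the $\omega_1$-trees of a ccc extension.

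\begin{lem}\label{nonew}
Assume $\BB\in W_\alpha$ is ccc in $W$ and $J\subset\BB$ is generic over $W$. Assume $K\in W_\alpha[J]$ is a subtree of ${}^{<\omega_1}\omega_1$ with no special Aronszajn subtree in $W[J]$. In $W[J]$, let $S\subset K$ be a pruned subtree of height $\omega_1$ with no uncountable antichain. Then $S[s]\in W_\alpha[J]$ for all sufficiently high $s\in S$.
\end{lem}
\begin{proof}
It suffices to prove that every such $S$ has a subtree $Z\in W_\alpha[J]$ of height $\omega_1$. Indeed, Fact \ref{trees}(3) then gives $S[s]=Z[s]\in W_\alpha[J]$ for high $s\in Z$. Applying this to each cone of $S$, we see that the subtree $\{s\in S:S[s]\notin W_\alpha[J]\}$ contains no cone of $S$. By the same fact, it has countable height.

Suppose instead that some $b\in J$ forces over $W$ that $\dot S\subset\dot K$ is pruned of height $\omega_1$, has no uncountable antichain, and has no subtree of height $\omega_1$ in $W_\alpha[\dot J]$. Here $\dot K\in W_\alpha$ is a name for $K$.

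A hereditarily countable set is coded by a real. Nice $\BB$-names for reals are countable, so they belong to $W_\alpha$. Hence there is a set $Y\in W_\alpha$ of names such that every $\BB$-name in $W$ for a hereditarily countable set is forced to equal a member of $Y$. In $W_\alpha$, let $K^*$ be the tree of all $y\in{}^{<\omega_1}Y$ such that $b$ forces, for all $\gamma'\leq\gamma<\Ht(y)$, that
\begin{itemize}
\item $y(\gamma)$ is a nonempty countable subset of $\dot K_\gamma$, and
\item $y(\gamma')=\{x\rest\gamma':x\in y(\gamma)\}$.
\end{itemize}
Let $y\perp y'$ if $b\Vdash y(\gamma)\cap y'(\gamma)=\emptyset$ for some $\gamma$ in both domains. These forcing statements are absolute between $W_\alpha$ and $W$. In $W$, choose $c(\gamma)\in Y$ with $b\Vdash c(\gamma)=\dot S_\gamma$. Then $c\in\Bcal(K^*)$. We refute both alternatives of Proposition \ref{dichotomy}.

First assume $e:T\rest E\to K^*$ is as in the first alternative. In $W[J]$ let
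\[
U=\bigcup\{e(a)(\gamma)^J:a\in A\rest E,\ \gamma<\Ht(a)\}.
\]
This is a subtree of $K$ of height $\omega_1$. Its level $U_\gamma$ is the union of the sets $e(a)(\gamma)^J$ for $a\in A_\delta$, where $\delta$ is the least element of $E$ above $\gamma$. So $U$ is an $\omega_1$-tree.

For $\delta\in E$ and $x\in U_\delta$, there is $a\in A_\delta$ such that $x\rest\gamma\in e(a)(\gamma)^J$ for all $\gamma<\delta$. This $a$ is unique, since $e(a)\perp e(a')$ for distinct $a,a'\in A_\delta$. The map $x\mapsto a$ from $U\rest E$ to $A$ preserves levels and order. By Fact \ref{trees}(2), $U$ is a special Aronszajn subtree of $K$, a contradiction.

Now assume $c\in\Bcal(K')$, where $K'\in W_\alpha$ is independent. Fix $\beta>\alpha$ with $c\in W_\beta$, and let $\RR=\RR_{\alpha,\beta}$. In $W_\alpha$ there are an $\RR$-name $\dot c$ and $r\in\RR$ forcing the following:
\begin{itemize}
\item[$(\dagger)$] $\dot c\in\Bcal(K')$, and $b$ forces in $\BB$ that $\bigcup_{\gamma}\dot c(\gamma)$ has no subtree of height $\omega_1$ in $W_\alpha[\dot J]$.
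\end{itemize}
By Corollary \ref{generic}, there is a filter $G'\in W$ containing $r$ which is $\RR$-generic over $W_\beta$. Let $c'=\dot c^{G'}$.

Both $c$ and $c'$ are branches of $K'$, so there is no $\gamma$ such that $b$ forces $c(\gamma)\cap c'(\gamma)=\emptyset$. Since $\BB$ is ccc in $W$, it follows that for some $W$-generic $J'\subset\BB$ containing $b$, the intersection of the trees
\[
S^0=\bigcup_\gamma c(\gamma)^{J'}\qquad\text{and}\qquad S^1=\bigcup_\gamma c'(\gamma)^{J'}
\]
has height $\omega_1$. By the choice of $b$ and Fact \ref{trees}(3), $S^1$ contains a cone $S^0[s]$. This cone has height $\omega_1$ and belongs to $W_\beta[J']$.

By the product lemma, $G'$ is generic over $W_\beta[J']$. Let $\dot S^1\in W_\alpha[J']$ be the $\RR$-name for $S^1$ obtained from $\dot c$. Some $r'\in G'$ forces over $W_\beta[J']$ that $S^0[s]\subset\dot S^1$. The tree
\[
Z=\{x\in\dot K^{J'}:r'\Vdash x\in\dot S^1\}
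\]
belongs to $W_\alpha[J']$, and $S^0[s]\subset Z\subset S^1$. This contradicts $(\dagger)$.
\end{proof}

An inaccessible $\lambda$ already allows the continuum to be large.

\begin{cor}
After adding any number of Cohen reals to $W$, every weak Kurepa tree has a special Aronszajn subtree.
\end{cor}
\begin{proof}
Such a tree $K$ is added by at most $\aleph_1$ of the Cohen reals, and the others add no cofinal branch to it. So we may assume that the Cohen poset is in $W_\alpha$ and $K\in W_\alpha[J]$, for some $\alpha<\lambda$. Apply Lemma \ref{nonew} to the initial segments of a cofinal branch which is not in $W_\alpha[J]$.
\end{proof}

\begin{thm}\label{mahlo}
If $\lambda$ is Mahlo in $V$, then in every ccc extension of $W$ every weak Kurepa tree has a special Aronszajn subtree.
\end{thm}
\begin{proof}
Assume $K\subset{}^{<\omega_1}\omega_1$ is a counterexample in $W[J]$, where $J$ is generic for a ccc complete Boolean algebra $\BB$. Fix an enumeration of $K$ in type $\omega_1$. Pass to a complete subalgebra which adds this enumeration and $\aleph_2$ cofinal branches of $K$. By $\CH$ and the ccc, we may then assume that the underlying set of $\BB$ is contained in $\lambda=\omega_2$. Put $\BB_\alpha=\BB\cap\alpha$ and $J_\alpha=J\cap\alpha$.

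For club many $\alpha$, the poset $\BB_\alpha$ belongs to $W_\alpha$. To see this, take in $V[G]$ a nice $\FF$-name for the order of $\BB$. Each of its antichains is coded by a subset of $H$, so the name is coded by some $X\subset\lambda\times\lambda\times H$. By the $\lambda$-cc of $\CC$, we have $X\cap(\alpha\times\alpha\times H)\in V[G_\alpha]$ for club many $\alpha$. This set and $\vec N$ determine $\BB_\alpha$.

By $\CH$ and the ccc, $\BB_\alpha$ is a complete subalgebra of $\BB$ for all $\alpha$ of uncountable cofinality in some club. The model $W[J]$ is a $\lambda$-cc extension of $V$, so the inaccessibles of $V$ below $\lambda$ remain stationary. They also have uncountable cofinality. Hence in $W[J]$ there is a stationary set $\Sigma$ of inaccessibles of $V$ such that for all $\alpha\in\Sigma$:
\begin{itemize}
\item $\BB_\alpha\in W_\alpha$, and it is a complete subalgebra of $\BB$,
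\item $K$ and its enumeration are in $W_\alpha[J_\alpha]$.
\end{itemize}

Let $\alpha\in\Sigma$. Since $\lambda$ is inaccessible in $W_\alpha[J_\alpha]$, we can choose $c_\alpha\in\Bcal(K)$ outside this model. Now $W[J]$ is a ccc extension of $W[J_\alpha]$. So in $W[J_\alpha]$, the possible initial segments of a name for $c_\alpha$ form a pruned subtree of $K$ with no uncountable antichain. By Lemma \ref{nonew}, this subtree has a cone $S^\alpha\in W_\alpha[J_\alpha]$ with $c_\alpha\in\Bcal(S^\alpha)$.

Through the enumeration of $K$, the tree $S^\alpha$ has the form $\{i<\omega_1:u_\alpha(i)\in J\}$ for some $u_\alpha:\omega_1\to\BB_\alpha$ in $W_\alpha$. Note that $W_\alpha$ is itself a model of the kind constructed in Section \ref{quotients}, with $\alpha$ in place of $\lambda$ and $\theta$. Thus $\alpha$ is its $\omega_2$, and by Lemma \ref{capture} there is $\beta<\alpha$ such that $u_\alpha\in W_\beta$ and $\range(u_\alpha)\subset\beta$. For each $\beta$ there are fewer than $\lambda$ such functions. By the pressing down lemma, we may shrink $\Sigma$ so that $S^\alpha$ is the same tree $S$ for all $\alpha\in\Sigma$.

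Choose $\alpha<\alpha'$ in $\Sigma$ with $c_\alpha\in W[J_{\alpha'}]$. In that model $S=S^{\alpha'}$ has no uncountable antichain, and $c_\alpha$ is one of its cofinal branches. By Fact \ref{trees}(3), $c_\alpha$ is the union of a cone of $S$. But $S=S^\alpha\in W_\alpha[J_\alpha]$, so $c_\alpha\in W_\alpha[J_\alpha]$. This is a contradiction.
\end{proof}

\section{You Cannot Take the Mahlo Away}\label{lower}

Assume $\square_{\omega_1}$, and let $\rho:[\omega_2]^2\to\omega_1$ be the function of \cite[Section 7.3]{walks}, written symmetrically. We need two of its properties \cite[Lemmas 7.3.7 and 7.3.8]{walks}.
\begin{itemize}
\item[$(\rho1)$] If $\alpha<\beta<\gamma$, then $\rho(\alpha,\beta)\leq\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}$.
\item[$(\rho2)$] For $\gamma<\omega_2$ and $\nu<\omega_1$, the set $\{\alpha<\gamma:\rho(\alpha,\gamma)\leq\nu\}$ is countable.
\end{itemize}

A condition in $Q$ is a finite partial function $p$ from $\omega_2$ to $[\omega_1]^{<\omega}$ such that:
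\begin{itemize}
\item[(Q1)] each $p(\alpha)$ has at most one point in each interval $[\nu,\nu+\omega)$,
\item[(Q2)] $p(\alpha)\cap p(\beta)$ is an initial segment of $p(\alpha)$ and of $p(\beta)$,
\item[(Q3)] $p(\alpha)\cap p(\beta)\subset\rho(\alpha,\beta)$ when $\alpha\neq\beta$.
\end{itemize}
A condition is extended by enlarging its domain and its values. By \cite[Theorem 7.5.9]{walks}, $Q$ is Knaster and adds a Kurepa tree, as follows. Let $b_\xi$ be the union of the sets $p(\xi)$ for $p$ in the generic filter. For countable ordinals $s<t$, put $s$ below $t$ if some $b_\xi$ contains both. The result is an $\omega_1$-tree, and the $b_\xi$ for $\xi<\omega_2$ are distinct cofinal branches of it.

The idea of capturing a node by adding one branch to a condition appears in the proof of \cite[Lemma 4.3]{LT}. We combine it with a partition argument.

\begin{proof}[Proof of Theorem \ref{square}]
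Let $U$ be the subtree of the nodes which lie on $\aleph_2$ many $b_\xi$. At most $\aleph_1$ of the $b_\xi$ leave $U$, so $U$ is a Kurepa tree.

Assume that $q_0$ forces that $\dot A$ is an Aronszajn subtree of $\dot U$. By the ccc there is $f:\omega_2\to\omega_1$ in the ground model such that
\begin{equation}\label{bound}
q_0\Vdash\dot A\cap\dot b_\xi\subset f(\xi)\quad\text{for all }\xi<\omega_2 .
\end{equation}
Let $N\prec H_{\omega_3}$ be countable with $f,\rho\in N$, and let $\delta=N\cap\omega_1$. By the definition of $U$, there are $q\leq q_0$, $\tau>\sup(N\cap\omega_2)$ and $t\in q(\tau)\setminus\delta$ such that $q\Vdash t\in\dot A$. Since $\dot A$ is downward closed, we may take $t=\min(q(\tau)\setminus\delta)$. Put $a=q(\tau)\cap\delta$ and $d=\dom(q)\cap N$. By (\ref{bound}), $t\notin q(\xi)$ for all $\xi\in d$.

Consider
\[
X=\{\gamma<\omega_2:\forall\xi\in d\ \ (\xi<\gamma\text{ and }q(\xi)\cap a\subset\rho(\xi,\gamma))\}.
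\]
This set is in $N$ and contains $\tau$, so it has size $\aleph_2$. By elementarity there is a limit ordinal $\nu<\delta$, above the finite set $\delta\cap\bigcup\range(q)$, such that $X'=\{\gamma\in X:f(\gamma)\leq\nu\}$ has size $\aleph_2$.

By $(\rho2)$, there is no set of size $\aleph_2$ on whose pairs $\rho\leq\nu$. The Dushnik--Miller relation $\omega_2\to(\omega_2,\omega)^2$ therefore gives a countably infinite $Y\subset X'$ on whose pairs $\rho>\nu$. Choose $Y$ in $N$, so that $Y\subset N$.

Let $\alpha\in\dom(q)\setminus N$. If $\gamma\in Y$ and $\rho(\alpha,\gamma)\leq\nu$, then $\gamma<\alpha$, since otherwise $(\rho2)$ would put $\alpha$ in $N$. By $(\rho1)$ there is at most one such $\gamma$. As $\dom(q)$ is finite, we can fix $\gamma\in Y$ with
\begin{equation}\label{far}
\rho(\alpha,\gamma)>\nu\quad\text{for all }\alpha\in\dom(q)\setminus N .
\end{equation}
Note that $\gamma\notin\dom(q)$. Define $p$ on $\dom(q)\cup\{\gamma\}$ by
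\[
p(\alpha)=
\begin{cases}
a\cup\{\nu\}&\text{if }\alpha=\gamma,\\
q(\alpha)\cup\{\nu\}&\text{if }\alpha\in\dom(q)\text{ and }t\in q(\alpha),\\
q(\alpha)&\text{otherwise.}
\end{cases}
\]

We check that $p\in Q$. No value of $q$ meets $[\nu,\nu+\omega)$, so (Q1) holds.

Let $\alpha\neq\beta$ be in $\dom(q)$. If $t$ belongs to neither $q(\alpha)$ nor $q(\beta)$, nothing has changed. If it belongs to both, then both sets begin with $a\cup\{t\}$, and $\nu<t$ is inserted in both. If it belongs to exactly one, then their intersection is contained in $a$, so it lies below $\nu$ and is unchanged. In each case (Q2) and (Q3) persist.

Now consider $\gamma$ and some $\alpha\in\dom(q)$. Condition (Q2) holds because $p(\gamma)$ is an initial segment of $p(\tau)$. If $\alpha\notin N$, then (Q3) follows from (\ref{far}). If $\alpha\in d$, then $p(\alpha)\cap p(\gamma)=q(\alpha)\cap a$, and (Q3) holds because $\gamma\in X$.

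So $p\leq q$ is a condition. It forces that $\nu$ is below $t$ in the tree, and hence that $\nu\in\dot A\cap\dot b_\gamma$. Since $f(\gamma)\leq\nu$, this contradicts (\ref{bound}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
Theorem \ref{mahlo} gives a model of (2) from a Mahlo cardinal, and (2) implies (3). By Theorem \ref{square}, (3) implies that $\square_{\omega_1}$ fails. By Jensen \cite{fine}, $\omega_2$ is then Mahlo in $L$.
\end{proof}

We close by returning to \cite{LT}. Its Theorems 1.2 and 1.3 depend, through Lemma 4.3, on Lemma 3.1. That lemma asserts that the set $Q_c$ of conditions whose domains contain no ordinal of cofinality $\omega_1$ is a complete suborder of $Q$. For $\beta$ of cofinality $\omega_1$, its proof offers $q'=\{(\beta',\{0\})\}$ as a reduction of $q=\{(\beta,\{0\})\}$, where $\beta'$ is a limit point of the club $C_\beta$ of the square sequence. However, the recursive definition of $\rho$ gives
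\[
\rho(\beta',\beta+1)=\rho(\beta',\beta)>0=\rho(\beta,\beta+1).
\]
So $q'\cup\{(\beta+1,\{0\})\}$ is an extension of $q'$ in $Q_c$ which is incompatible with $q$.

\end{document}
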